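\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\HI}{\mathbf H}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Fit}{\mathfrak F}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

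\begin{document}

\title[Norms of symbols and non-critical values]{Norms of symbols, Beilinson--Kato classes, and non-critical values of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Bloch and Kato, the rational part of a non-critical $L$-value is governed by a Tate--Shafarevich group. We give generators for such groups. For any two $p$-adic Galois lattices over any number field, with $p$ odd, every locally trivial class in $H^2$ of their tensor product is a sum of norms of cup products of integral classes of degree one. No hypothesis on the Galois images is needed. For a cusp form over an arbitrary number field, products of Beilinson--Kato classes with $S$-units suffice up to finite index, and they suffice exactly under explicit conditions. We do not prove that the groups are finite.
\end{abstract}

\maketitle

\section{Introduction}
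\noindent
This paper brings together two subjects: the arithmetic of non-critical values of modular $L$-functions, and the generation of Galois cohomology by symbols. We describe them in turn.

Let $f$ be a newform of weight $k\ge2$. By Manin's theorem \cite{Ma}, the critical values $L_f(1),\dots,L_f(k-1)$ are controlled by two periods and a finitely generated module of period polynomials. Koblitz \cite{Ko} showed that this integral structure breaks down outside the critical strip. Bringmann, Diamantis and Raum \cite{BDR} recovered its analytic side. They completed a generating function of the non-critical values to a solution of the Eichler--Shimura relations.

The arithmetic side is the subject of the conjectures of Beilinson and of Bloch and Kato \cite{BK}. These express the value at $n$ of the $L$-function of $f$ over a number field $F$ as a regulator times an algebraic number. The main ingredient of that number is the order of a Tate--Shafarevich group.

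To define this group, fix an odd prime $p$ and the ring of integers $\OO$ of a finite extension of $\Q_p$, with uniformizer $\varpi$. Let $S$ be a finite set of rational primes containing $p$ and the primes ramified in $F$. A \emph{lattice over $F$} is a free $\OO$-module of finite rank with a continuous action of $G_F$, unramified outside $S$. For a lattice $M$ and a finite extension $L/F$, put
\[
H^i(L,M):=H^i_{\text{\'et}}\big(\operatorname{Spec}\OO_L[1/S],M\big),\qquad
\Sha^i(L,M):=\ker\Big(H^i(L,M)\to\bigoplus_{w\mid S}H^i(L_w,M)\Big).
\]
Let $T_f$ be a stable lattice in Deligne's cohomological representation $V_f$, with $S$ containing the primes dividing the level. For $n>k$, the group in the Bloch--Kato formula is $\Sha^2(F,T_f(n))$ (see Lemma \ref{selmer}). Its finiteness is a case of Jannsen's conjecture \cite{Ja}, modelled on Soul\'e's theorem \cite{So} for $\Z_p(n)$. When $F/\Q$ is abelian, the group can be studied with Kato's Euler system \cite{Ka}. For a general number field no Euler system is known.

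The second subject begins with Tate's theorem \cite{Ta} that $H^2(G_F,\mu_{p^m}^{\otimes2})$ is generated by symbols. The question becomes much more delicate when the ramification is restricted and the coefficients are $p$-adic, because few classes of degree one remain. McCallum and Sharifi \cite{MS} posed it for the $p$-units of $\Q(\mu_p)$, and Sharifi \cite{Sh} related it to modular symbols.

In general one has to admit norms $\Nm_{L/F}$ from extension fields. Our \emph{first} result says that norms always suffice, whatever the coefficients are.

\begin{theorem}\label{main1}
Let $A$ and $B$ be lattices over a number field $F$. Then
\[
\Sha^2(F,A\otimes B)\ \subset\ \sum_L\Nm_{L/F}\big(H^1(L,A)\cup H^1(L,B)\big),
\]
where $L$ runs over the finite abelian extensions of $F(i)$.
\end{theorem}

The fields $L$ may ramify outside $S$, but the classes may not. The lattices need not be geometric or semisimple, and their reductions may be trivial. For $A=\Z_p(a)$ and $B=\Z_p(b)$ with $a,b\ge1$, the theorem gives generators for the \'etale wild kernel in $K_{2(a+b)-2}(F)$ of every number field.

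The \emph{second} result makes the generators explicit for cusp forms. Let $Z(F,f,n)\subset H^2(F,T_f(n))$ be the $\OO$-module generated by the \emph{symbols}
\begin{equation}\label{symbols}
\Nm_{F(\mu_N)/F}(z\cup u).
\end{equation}
Here $z\in H^1(\Q(\mu_N),T_f(n-1))$ is a conjugate of a Beilinson--Kato class, and $u$ is an $S$-unit of $F(\mu_N)$. The classes $z$, and their $\mu$-invariant $\mu(f)$, are recalled in Section \ref{sec:cusp}. They do not depend on $F$, which enters only through its units.

\begin{theorem}\label{main2}
Let $F$ be any number field and $n$ any integer.
\begin{enumerate}
\item[i)] The module $Z(F,f,n)$ contains a submodule of finite index of $\Sha^2(F,T_f(n))$.
\item[ii)] It contains all of $\Sha^2(F,T_f(n))$ if $T_f/\varpi$ is irreducible, $\mu(f)=0$, and $p$ does not divide the degree of the Galois closure of $F$.
\end{enumerate}
\end{theorem}

The \emph{third} result turns the rank conjecture of Bloch and Kato over $F$ into a statement about these symbols.

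\begin{theorem}\label{main3}
Let $n>k$. For every number field $F$,
\[
\dim H^1_f(F,V_f(n))=[F:\Q]+\operatorname{rank}_\OO Z(F,f,n).
\]
In particular, the Selmer group has the predicted dimension $[F:\Q]$ if and only if all symbols \eqref{symbols} are torsion.
\end{theorem}

We do not prove that the symbols are torsion. Our results therefore fall short of the conjectures of Jannsen and Bloch--Kato. They identify all possible obstructions with explicit classes.

The proof runs as follows. A functional on $H^2(F,A\otimes B)$ defines an extension $E$ of finite Galois modules, together with local splittings. If the functional kills all norms of products, then the Selmer classes of $E$ deform in every tamely ramified abelian direction, up to a controlled factor. The obstruction to such a deformation is the value at a Frobenius element of a cochain which trivializes a cup product, completed by a local correction term. Chebotarev's theorem and a commutator calculation then force $E$ to split.

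Several ingredients are well known. The obstruction is a tame height pairing in the sense of Mazur and Tate \cite{MT}, described as a Bockstein map as in \cite[Chapter 11]{Ne}. The use of primes congruent to $1$ modulo $p^N$ comes from Kolyvagin and from Taylor and Wiles \cite{TW}. Choosing tame primes to make cup products generic is familiar from the work of Labute \cite{La} and Schmidt \cite{Sc}. Trivializations of cup products of Selmer classes also occur in the recent preprint \cite{HR} on Euler systems.

Section \ref{sec:cusp} recalls duality and Kato's classes. Sections \ref{sec:levels} and \ref{sec:completed} develop the tame deformations, and Section \ref{sec:generation} proves Theorem \ref{main1}. In the final section we return to cusp forms.

\section{Cusp forms and classes associated to their $L$-values}\label{sec:cusp}

Put $\FF:=\OO/\varpi$ and $M_m:=M/\varpi^m$. For a Galois module $M$ killed by $\varpi^m$, put $M^*:=\Hom_\OO(M,\OO_m(1))$. Artin--Verdier duality \cite[II.3]{Mi} gives perfect pairings
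\begin{equation}\label{AV}
H^i_c(L,M^*)\times H^{3-i}(L,M)\to\OO_m.
\end{equation}
The norm $\Nm_{L/F}$ is the trace map of the finite flat morphism of rings of $S$-integers. It is adjoint under \eqref{AV} to pull-back on $H_c$, and it satisfies the projection formula. Since $p$ is odd, the archimedean places play no role and the cohomological dimension is at most two. Our theorems may be checked after enlarging $\OO$, and we do this without comment.

The next lemma connects $\Sha^2$ with the Bloch--Kato conjecture.

\begin{lemma}\label{selmer}
Let $n>k$. Then $\Sha^2(F,T_f(n))$ has finite index in $H^2(F,T_f(n))$. It is Pontryagin dual to the Bloch--Kato Selmer group of $\Hom(T_f(n),\mu_{p^\infty})$. Moreover,
\[
\dim H^1_f(F,V_f(n))=[F:\Q]+\operatorname{rank}_\OO H^2(F,T_f(n)).
\]
\end{lemma}

\begin{proof}
Let $W:=V_f^\vee(1-n)$. For $v\nmid p$ the Frobenius weights of $W$ are positive. For $v\mid p$ we have $\mathrm{Fil}^1D_{\rm dR}(W)=D_{\rm dR}(W)$. Hence $H^0(F_v,W)=H^1_f(F_v,W)=0$ for all finite $v$. By local duality, $H^2(F_v,V_f(n))=0$ and $H^1_f(F_v,V_f(n))=H^1(F_v,V_f(n))$.

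The first claim follows. The Selmer group in the second claim consists of the locally trivial classes, so Poitou--Tate duality applies. The last claim is the global Euler characteristic formula, since $V_f$ is odd.
\end{proof}

Let $\Lambda\cong\OO[[t]]$ be the Iwasawa algebra of the cyclotomic $\Z_p$-extension, and let $R_0:=\Lambda_{(\varpi)}$. This is a discrete valuation ring with residue field $\KK:=\FF((t))$.

\begin{theorem}[Kato {\cite[Theorems 12.4--12.6 and Example 13.3]{Ka}}]\label{kato}
There are an integer $c$ and, for squarefree $M$ prime to $cp$, classes
\[
\mathbf z_M=(z_{Mp^r})_{r\ge1}\in\varprojlim_rH^1\big(\Q(\mu_{Mp^r}),T_f(n-1)\big)
\]
with the following properties.
\begin{enumerate}
\item[i)] The norm of $\mathbf z_{M\ell}$ is $P_\ell(\mathrm{Frob}_\ell^{-1})\mathbf z_M$, for a polynomial $P_\ell\in1+X\OO[X]$.
\item[ii)] None of the $p-1$ components of $\mathbf z_1$ under $\Gal(\Q(\mu_p)/\Q)$ is $\Lambda$-torsion.
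\end{enumerate}
\end{theorem}

Here we have taken a linear combination of Kato's integral systems in order to have ii) for all components at once. Different values of $n$ are related by twisting. We fix such a system and call its members \emph{Beilinson--Kato classes}. We let $\mu(f)$ be the largest $\mu$ such that some component of $\mathbf z_1$ becomes divisible by $\varpi^\mu$ after tensoring with $R_0$. The main conjecture and Greenberg's conjecture on $\mu$-invariants lead one to expect that $\mu(f)=0$ can be achieved when $T_f/\varpi$ is irreducible. We do not use this.

\section{Tame levels}\label{sec:levels}

In this section and the next, the base field $F_0$ is $\Q$ or $\Q(i)$. It has class number one, and its unit group has order prime to $p$. Let $F_\infty=\bigcup_jF_j$ be its cyclotomic $\Z_p$-extension, with group $\Gamma$, and identify $\Lambda$ with $\OO[[\Gamma]]$.

If $\fl\nmid S$ is a prime of $F_0$ whose norm is $1$ modulo $p^N$, there is a surjection
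\[
\chi_\fl:G_{F_0}\to\Z/p^N
\]
which is totally ramified at $\fl$ and unramified elsewhere. A \emph{level} $Q$ is a finite set of such primes, each with a chosen exponent $N$. We may require all levels to avoid a fixed finite set of primes. The characters $\chi_\fl$ for $\fl\in Q$ cut out an abelian extension of $F_0$ with group $\Delta_Q$. We write $L_{Q,j}$ for its compositum with $F_j$.

Let $R=R_Q:=R_0[\Delta_Q]$. This is a local ring. It has an involution $\iota$ which inverts the elements of $\Gamma\times\Delta_Q$. Let $\kappa:G_{F_0}\to R^\times$ be the inverse of the tautological character. For a finitely generated $\OO$-module $M$ with a continuous Galois action unramified outside $S$, put
\[
M_R:=M\otimes_\OO R(\kappa),\qquad \HI^i_Q(M):=\varprojlim_jH^i(L_{Q,j},M).
\]
We write $H^i(M_R)$ for the continuous cohomology of $G_\Sigma$, the Galois group of the maximal extension of $F_0$ unramified outside a finite set $\Sigma\supset S\cup Q$. Cochains with values in $M_R$ are obtained by localizing those with values in $M\otimes\Lambda[\Delta_Q]$.

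If $M$ is free over $\OO$ or over $\FF$, define $r(M)$ as follows. For $F_0=\Q(i)$ it is the rank of $M$. For $F_0=\Q$ it is the rank of the $(-1)$-eigenspace of complex conjugation.

\begin{lemma}\label{standard}
\begin{enumerate}
\item[i)] We have $H^i(M_R)=R_0\otimes_\Lambda\HI^i_Q(M)$, independently of $\Sigma$, and $H^0(M_R)=0$. For finite $v$, the group $H^i(F_{0,v},M_R)$ vanishes unless $i=1$ and $v\mid p$.
\item[ii)] If $M$ is a lattice, the cohomology of $M_R$ is computed by a minimal complex
\[
D:R^{\alpha+r(M)}\to R^\alpha
\]
in degrees one and two, where $\alpha=\dim_\KK H^2((M/\varpi)_{R_0})$. This is compatible with reduction modulo $\varpi^m$ and with passage to a smaller level. The same holds over $R/\varpi$ if $M$ is an $\FF$-vector space.
\item[iii)] Let $\varpi^mM=0$ and $\bar R:=R/\varpi^m$. The ring $\bar R$ is Artinian and self-injective. The module $M_R^D:=\Hom_R(M_R,\bar R(1))$ is $(M^*)_R$ with $R$ acting through $\iota$. There is a perfect pairing
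\[
\langle\ ,\ \rangle_{\rm PT}:H^2(M_R)\times\Sha^1(M_R^D)\to\bar R .
\]
If $x|_v=\partial b_v$ for $v\in\Sigma$ and $\eta\cup x=\partial\omega$, then, up to a fixed sign,
\begin{equation}\label{PT}
\langle\eta,x\rangle_{\rm PT}=\sum_{v\in\Sigma}\inv_v(\eta\cup b_v-\omega).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Every finite prime is finitely decomposed in $F_\infty$. Hence the local Iwasawa cohomology groups, other than $H^1$ above $p$, are finitely generated over $\OO$. So are the terms by which global Iwasawa cohomology changes when $S$ is enlarged. Such modules are killed by a distinguished polynomial, which is a unit in $R_0$. Part i) now follows from Shapiro's lemma.

Parts ii) and iii) are the localizations of the theorems on perfectness, Euler characteristics and duality over the Gorenstein rings $\Lambda[\Delta_Q]$ and $\Lambda[\Delta_Q]/\varpi^m$; see \cite[Chapters 4, 5 and 8]{Ne}. In iii), the group $H^1_c$ equals $\Sha^1$ because the local invariants $H^0$ vanish.
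\end{proof}

For $M$ as in ii), let $\Fit_Q(M)\subset R$ be the ideal of $\alpha\times\alpha$ minors of $D$. If $M$ is an $\FF$-vector space, we take the preimage of that ideal in $R$. This is a Fitting ideal of $H^2(M_R)$, so it kills that module. If $Q'\supset Q$, then $\Fit_{Q'}(M)$ maps onto $\Fit_Q(M)$. If $M$ is a lattice and $M/\varpi$ has composition factors $M^{(1)},\dots,M^{(s)}$, the right exactness of $H^2$ gives
\begin{equation}\label{fitprod}
\Fit_Q(M)+\varpi R\ \supset\ \prod_i\Fit_Q(M^{(i)}).
\end{equation}

The ring $R/\varpi=\KK[\Delta_Q]$ has nilpotents, so we must keep track of how deep our elements lie. Let $J$ be its augmentation ideal. We say that $\delta\in R$ has \emph{order at most $C$} if its reduction does not lie in $J^{C+1}$. This property is preserved by $\iota$.

\begin{lemma}\label{order}
Suppose that all primes of $Q$ have exponent $N$. Let $\delta_i\in R$ have order at most $C_i$, and put $C:=\sum C_i$. Let $\zeta\in R$ have augmentation of valuation $\mu$ in $R_0$. If $N\ge(\mu+1)(C+1)$, then $\zeta\prod_i\delta_i\notin\varpi^{\mu+1}R$.
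\end{lemma}

\begin{proof}
Write $R=R_0[\varepsilon_\fl:\fl\in Q]/\mathfrak a$, where $\mathfrak a$ is generated by the elements $(1+\varepsilon_\fl)^{p^N}-1$. Let $v$ be the monomial valuation on the polynomial ring with $v(\varepsilon_\fl)=1$ and $v(\varpi)=C+1$. Any lifts satisfy $v(\delta_i)\le C_i$ and $v(\zeta)\le\mu(C+1)$. So their product has valuation less than $(\mu+1)(C+1)$. On the other hand, $v\ge N$ on $\mathfrak a$, and $v(\varpi^{\mu+1})=(\mu+1)(C+1)$.
\end{proof}

\section{Completed cup products}\label{sec:completed}

Fix a level $Q$, put $\Sigma:=S\cup Q$, and let $M$ be killed by $\varpi^m$. For each $v\mid p$ fix a submodule $M_v\subset M$ stable under the decomposition group. Let $\Sel(M_R)\subset H^1(M_R)$ consist of the classes which come from $(M_v)_R$ at every $v\mid p$. Define $\Sel(M_R^D)$ in the same way with the annihilators of the $M_v$.

Call a finite Galois extension $K/F_0$ \emph{admissible} if it is unramified outside $\Sigma$ and contains $L_{Q,0}$, the splitting field of $M$, and all $p^m$-th roots of the $\Sigma$-units of $F_0$. Fix such a $K$. Let $U\subset G_\Sigma$ be the subgroup fixing $K$, and let $H$ be the subgroup fixing $KF_\infty$.

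An element $g\in U\setminus H$ is central in $G_\Sigma/H$. It acts on $M_R$ by the scalar $\kappa(g)\in\Gamma$ and on $M_R^D$ by $\kappa(g)^{-1}$. Both $\kappa(g)-1$ and $\kappa(g)^2-1$ are units in $R_0$. Hence $H^1(G_\Sigma/H,M_R)=0$, and
\begin{equation}\label{res}
H^1(M_R)\to\Hom(H,M_R)\quad\text{is injective.}
\end{equation}
The same holds for $M_R^D$.

Let $y$ and $x$ be cocycles representing classes in $\Sel(M_R)$ and $\Sel(M_R^D)$. Their cup product is locally trivial at $\Sigma$. Since $F_0$ has class number one, it is globally trivial. So
\[
y\cup x=\partial w\qquad\text{for a continuous cochain }w:G_\Sigma\to\bar R(1).
\]
We complete $w$ by a correction term, setting
\[
\Phi_{y,x}(g):=w(g)+\big\langle y(g),\,g(g-1)^{-1}x(g)\big\rangle\qquad(g\in U\setminus H).
\]
This function is continuous for the $t$-adic topology on $\bar R$.

\begin{lemma}\label{height}
Let $\fl\notin\Sigma$ split completely in $K$, and let $\varphi\in U\setminus H$ be a Frobenius element above $\fl$. Let $\chi=\chi_\fl$ have exponent $m$, and put $R':=R_{Q\cup\{\fl\}}$.
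\begin{enumerate}
\item[i)] If $x\in\Sha^1(M_R^D)$, then $\langle\chi\cup y,x\rangle_{\rm PT}=\Phi_{y,x}(\varphi)$, under a trivialization of $\mu_{p^m}$ which is independent of $y$ and $x$.
\item[ii)] If $y$ lifts to $\Sel(M_{R'})$, then $\Phi_{y,x}(\varphi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every prime of $\Sigma$ has a generator, and this generator is a $p^m$-th power modulo $\fl$. So $\chi$ vanishes on the decomposition groups at $\Sigma$.

On the decomposition group at $\fl$ we have $x=\partial b$ with $b=(\varphi-1)^{-1}x(\varphi)$. There $y\cup b+w$ is an unramified cocycle, and its value at $\varphi$ is $\Phi_{y,x}(\varphi)$. Since $\chi$ is totally ramified, local class field theory gives
\begin{equation}\label{local}
\inv_\fl\big(\chi\cup(y\cup b+w)\big)=\Phi_{y,x}(\varphi)
\end{equation}
under a suitable trivialization of $\mu_{p^m}$.

For i), apply \eqref{PT} over $\Sigma\cup\{\fl\}$ with $\eta=\chi\cup y$ and $\omega=-\chi\cup w$. Only the term at $\fl$ survives, and it is \eqref{local}.

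For ii), push the lift forward to the quotient $\bar R[\varepsilon]/(\varepsilon^2)$ of $R'$ on which the Galois group acts through $\kappa\cdot(1+\varepsilon\chi)$. We obtain a cocycle $y+\varepsilon y'$ with $\partial y'=-\chi\cup y$. Therefore
\[
c:=y'\cup x-\chi\cup w
\]
is a $2$-cocycle on $G_{\Sigma\cup\{\fl\}}$ with values in $\bar R(1)$. At $v\in\Sigma$ the cochain $y'$ is a cocycle satisfying the local condition, so $\inv_v(c)=0$. At $\fl$ we have $\partial(y'\cup b)=-\chi\cup y\cup b-y'\cup x$, so $c$ is cohomologous to $-\chi\cup(y\cup b+w)$. The invariants of $c$ add up to zero, and \eqref{local} gives the claim.
\end{proof}

The next lemma extracts the information carried by these Frobenius values.

\begin{lemma}\label{commutator}
Let $y_i\in\Sel(M_R)$ and $x_i\in\Sel(M_R^D)$ be finitely many classes. Suppose that $\sum_i\Phi_{y_i,x_i}$ vanishes at the Frobenius elements above almost all primes that split completely in $K$. Then
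\[
\sum_i\langle y_i(h),x_i(h')\rangle=0\qquad\text{for all }h,h'\in H.
\]
\end{lemma}

\begin{proof}
By Chebotarev's theorem and continuity, the sum vanishes on the open set $U\setminus H$. For $h,h'\in H$ we have
\[
w(hh')=w(h)+w(h')-\langle y(h),x(h')\rangle.
\]
The cocycles $y$ and $x$ vanish on the commutator $c=hh'h^{-1}h'^{-1}$. It follows that, for $g\in U\setminus H$,
\[
\Phi_{y,x}(cg)-\Phi_{y,x}(g)=w(c)=\langle y(h'),x(h)\rangle-\langle y(h),x(h')\rangle .
\]
Thus $\sum_i\langle y_i(h),x_i(h')\rangle=\sum_i\langle y_i(h'),x_i(h)\rangle$. Replacing $h$ by $ghg^{-1}$ multiplies the left side by $\kappa(g)$ and the right side by $\kappa(g)^{-1}$. Since $\kappa(g)^2-1$ is a unit, both sides vanish.
\end{proof}

As a first application, we find levels at which $H^2$ is small.

\begin{proposition}\label{generic}
Let $M$ be an absolutely irreducible representation over $\FF$, and let $\alpha=\dim_\KK H^2(M_{R_0})$. For every $N$ with $p^N>\alpha$ there is a level $Q_1$, all of whose primes have exponent $N$, with the following property. For every level $Q\supset Q_1$, the ideal $\Fit_Q(M)$ contains an element of order at most $\alpha$.
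\end{proposition}

\begin{proof}
We work at the empty level, with $m=1$ and $M_v=M$. Choose an admissible $K$ containing $\mu_{p^N}$. Let $y_1,\dots,y_s$ be a basis of $Y:=H^1(M_{R_0})$. For $\fl$ split completely in $K$, consider
\[
h_\fl:Y\to H^2(M_{R_0}),\qquad y\mapsto\chi_\fl\cup y.
\]
We claim that these maps span $\Hom_\KK(Y,H^2(M_{R_0}))$.

By duality, a functional on this space has the form $h\mapsto\sum_i\langle h(y_i),x_i\rangle_{\rm PT}$ with $x_i\in\Sha^1(M_{R_0}^D)$. If it kills all $h_\fl$, then Lemmas \ref{height} and \ref{commutator} give $\sum_i\langle y_i(h),x_i(h')\rangle=0$ on $H\times H$.

The vectors $(y_i(h))_i$ span a Galois submodule of $M_{R_0}^s$. If this submodule were proper, absolute irreducibility would give a non-trivial linear combination of the $y_i$ vanishing on $H$. That contradicts \eqref{res}. Hence every $x_i$ vanishes on $H$, and so $x_i=0$. This proves the claim.

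Since $s=\alpha+r(M)\ge\alpha$, some finite combination $\sum c_\fl h_\fl$ is surjective. Let $Q_1$ consist of the primes occurring in it. At a level $Q\supset Q_1$, the reduction of $D$ modulo $J^2$ is the connecting homomorphism for
\[
0\to J/J^2\to\KK[\Delta_Q]/J^2\to\KK\to0.
\]
So it equals $\pm\sum_{\fl\in Q}\varepsilon_\fl\,(\chi_\fl\cup\cdot)$. Set $\varepsilon_\fl=0$ for $\fl\notin Q_1$. Some maximal minor of the resulting matrix of linear forms is a non-zero polynomial of degree $\alpha$, as one sees by evaluating at $(c_\fl)$. Since $\alpha<p^N$, the corresponding minor of $D$ does not lie in $J^{\alpha+1}$.
\end{proof}

We also need to know that cocycles take many values. For finite $M$, let $W(M)\subset M_R$ be the $R$-span of all $y(h)$ with $y\in H^1(M_R)$ and $h\in H$. It is stable under the Galois group.

\begin{lemma}\label{span}
The following hold for every admissible $K$.
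\begin{enumerate}
\item[i)] Let $M$ be a lattice, or an $\FF$-representation with $m=1$. Suppose that $r(M)>0$ and that the image of $\OO[G_{F_0}]$ contains $\varpi^e\End_\OO(M)$. Then
\[
W(M_m)\supset\varpi^e\,\Fit_Q(M)\,(M_m)_R.
\]
\item[ii)] Let $F_0=\Q(i)$. Let $M$ be finite of length at most $s$, with absolutely irreducible composition factors $M^{(i)}$. If $\delta\in\bigcap_i\Fit_Q(M^{(i)})$, then $W(M)\supset\delta^{s(s+1)}M_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $I\subset\bar R$ be the ideal generated by the coordinates of all values $y(h)$ in a basis of $M$. The values of $\kappa$ are units, so $W(M_m)$ is stable under $\varpi^e\End(M)$. Hence it contains $\varpi^eI(M_m)_R$.

By \eqref{res}, the annihilator of $I$ kills $H^1((M_m)_R)=\ker(D\bmod\varpi^m)$. Since $r(M)>0$, Cramer's rule shows that every maximal minor of $D$ is a coordinate of a vector in this kernel. So every maximal minor lies in $\operatorname{Ann}\operatorname{Ann}(I)$. This ideal equals $I$ because $\bar R$ is Artinian and self-injective.

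ii) Let $M''\subset M'$ be consecutive terms of a composition series. The element $\delta^s$ kills $H^2(M''_R)$, so $\delta^sH^1((M'/M'')_R)$ lifts to $H^1(M'_R)$. By i), the image of $W(M)\cap M'_R$ in $(M'/M'')_R$ contains $\delta^{s+1}(M'/M'')_R$. Now descend along the series.
\end{proof}

\section{A generation theorem}\label{sec:generation}

We treat all classes and the classes of an Euler system at the same time.

\begin{definition}\label{system}
A \emph{system of classes} for a lattice $A$ over $F_0$ consists of a $\Lambda[\Delta_Q]$-submodule $Y_Q\subset\HI_Q^1(A)$ and an ideal $I_Q(Y)\subset\Fit_Q(A)$ for every level $Q$, such that
\begin{enumerate}
\item[i)] $I_Q(Y)\,H^1(A_{R_Q})\subset R_0Y_Q$;
\item[ii)] $I_{Q'}(Y)$ maps onto $I_Q(Y)$ whenever $Q'\supset Q$.
\end{enumerate}
The \emph{full system} is given by $Y_Q=\HI^1_Q(A)$ and $I_Q(Y)=\Fit_Q(A)$.
\end{definition}

Let $Y$ and $X$ be systems of classes for $A$ and $B$. Let $P(Y,X)\subset H^2(F_0,A\otimes B)$ be the module generated by the elements
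\[
\Nm_{L_{Q,j}/F_0}(y_j\cup x_j),\qquad y=(y_j)\in Y_Q,\quad x=(x_j)\in X_Q.
\]
By \eqref{AV}, a functional $H^2(F_0,A\otimes B)\to\OO_m$ is a class
\[
\gamma\in H^1_c\big(F_0,\Hom(A_m,B_m^*)\big).
\]
It is represented by an extension of Galois modules over $\OO_m$, unramified outside $S$,
\[
0\to B_m^*\to E\to A_m\to0,
\]
together with splittings over the decomposition groups at $S$. We write $[\gamma]\in H^1(F_0,\Hom(A_m,B_m^*))$ for the class of the extension alone.

The splittings define local conditions $E_v\cong A_m$ at $p$, and hence Selmer groups $\Sel(E_R)$. The dual module $E^*$ is an extension of $B_m$ by $A_m^*$ of the same kind, with class $-\gamma$. Its local conditions are the annihilators of the $E_v$.

\begin{proposition}\label{key}
Suppose that $\gamma$ kills $P(Y,X)$. Let $Q$ be a level, and let $K$ be admissible for $E$. Let $\theta\in I_Q(Y)\cap I_Q(X)$ satisfy $\iota(\theta)=\theta$ and
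\begin{equation}\label{hyp}
\theta(A_m)_R\subset W(A_m),\qquad\theta(B_m)_R\subset W(B_m).
\end{equation}
Then $[\gamma]\otimes\theta^{18}=0$ in $H^1(G_\Sigma,\Hom(A_m,B_m^*))\otimes_\OO R$.
\end{proposition}

\begin{proof}
\emph{Step 1: lifting at finite level.} Let $L/F_0$ be finite and $y\in H^1(L,A_m)$. The obstruction to lifting $y$ to a class in $H^1(L,E)$ which is given at $S$ by the splittings is $\gamma\cup y\in H^2_c(L,B_m^*)$. By \eqref{AV}, such a lift exists if
\begin{equation}\label{orth}
\gamma\big(\Nm_{L/F_0}(y\cup x)\big)=0\qquad\text{for all }x\in H^1(L,B_m).
\end{equation}

\emph{Step 2: for every level $Q'\supset Q$, with ring $R'$, the image of $\Sel(E_{R'})$ in $H^1((A_m)_R)$ contains $\theta^5H^1((A_m)_R)$.} Choose $\theta_A\in I_{Q'}(Y)$ and $\theta_B\in I_{Q'}(X)$ above $\theta$. Iwasawa cohomology is finitely generated over $\Lambda$. So, after multiplying $\theta_B$ by a unit of $R_0$, we may assume that it lies in $\Lambda[\Delta_{Q'}]$, kills $\HI^2_{Q'}(B)$, and maps $\HI^1_{Q'}(B)$ into $X_{Q'}$.

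The cokernels of the two maps
\[
\HI^1_{Q'}(B)\to\HI^1_{Q'}(B_m)\to H^1(L_{Q',j},B_m)
\]
are subquotients of $\HI^2_{Q'}(B)$. Hence $\theta_B^3H^1(L_{Q',j},B_m)$ lies in the image of $X_{Q'}$ for every $j$. For $y\in Y_{Q'}$ and $x\in H^1(L_{Q',j},B_m)$ we obtain
\[
\gamma\big(\Nm(\iota(\theta_B)^3y_j\cup x)\big)=\gamma\big(\Nm(y_j\cup\theta_B^3x)\big)=0 .
\]
So $\iota(\theta_B)^3y_j$ satisfies \eqref{orth}. Its lifts form a finite non-empty set for each $j$, and we may choose them to be norm compatible. Thus the reduction of $\iota(\theta_B)^3y$ lifts to $\Sel(E_{R'})$. By Definition \ref{system}, the same holds for every element of $\iota(\theta_B)^3\theta_AH^1(A_{R'})$.

It remains to see that $\theta H^1((A_m)_R)$ lifts to $H^1(A_{R'})$. Let $D'$ be the complex of $A$ at level $Q'$. Since $\theta_A$ is a combination of maximal minors, there is a matrix $D^\dagger$ with $D'D^\dagger=\theta_A$. Let $y\in H^1((A_m)_R)$, and let $\hat y$ be any vector over $R'$ lifting it. Then $\theta_A\hat y-D^\dagger D'\hat y$ lies in $\ker D'$ and lifts $\theta y$. This completes Step 2.

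By symmetry, $\theta^5H^1((B_m)_R)$ lies in the image of $\Sel((E^*)_R)$.

\emph{Step 3: $\theta^6\Sel(E_R)$ lifts to $\Sel(E_{R'})$.} By Step 2, an element of $\theta^5\Sel(E_R)$ lifts up to an element of the kernel of $\Sel(E_R)\to H^1((A_m)_R)$. This kernel is $\Sha^1((B_m^*)_R)$. By Lemma \ref{standard} iii), it is killed by $\iota(\theta)=\theta$, because $\theta$ kills $H^2((B_m)_R)$.

\emph{Step 4: splitting $E$.} Apply Step 3 with $Q'=Q\cup\{\fl\}$, for the primes $\fl$ that split completely in $K$. Lemmas \ref{height} ii) and \ref{commutator} give
\begin{equation}\label{perp}
\theta^6\langle y(h),x(h')\rangle=0\qquad\big(y\in\Sel(E_R),\ x\in\Sel(E_R^D),\ h,h'\in H\big).
\end{equation}
Let $E_1\subset E_R$ be the $R$-span of these values $y(h)$, and let $E_2\subset E_R^D$ be that of the values $x(h')$. Both are stable under the Galois group.

By Step 2 and \eqref{hyp}, the image of $E_1$ in $(A_m)_R$ contains $\theta^6(A_m)_R$. In the same way, the image of $E_2$ in $(B_m^*)_R^D$ contains $\theta^6(B_m^*)_R^D$; here we use $\iota(\theta)=\theta$ again. So \eqref{perp} implies
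\[
\theta^{12}\big(E_1\cap(B_m^*)_R\big)=0.
\]
For $a\in(A_m)_R$, choose $a_1\in E_1$ above $\theta^6a$. Then $a\mapsto\theta^{12}a_1$ is a well-defined $R$-linear equivariant map $(A_m)_R\to E_R$, and it lifts multiplication by $\theta^{18}$. The twists by $\kappa$ cancel, so this map is an invariant element of $\Hom(A_m,E)\otimes R$ above $\mathrm{id}\otimes\theta^{18}$. The coboundary of $\mathrm{id}\otimes\theta^{18}$ therefore vanishes, and it equals $[\gamma]\otimes\theta^{18}$.
\end{proof}

\begin{corollary}\label{criterion}
Let $c\ge0$. Suppose that for every $m$ there are a level $Q$ and an $\iota$-invariant $\theta\in I_Q(Y)\cap I_Q(X)$ which satisfies \eqref{hyp} for all admissible $K$, and for which $\theta^{18}\notin\varpi^{c+1}R$. Then
\[
\varpi^c\Sha^2(F_0,A\otimes B)\subset P(Y,X).
\]
\end{corollary}

\begin{proof}
Let $\gamma$ be a functional with values in $\OO_m$ which kills $P(Y,X)$. Some coefficient of $\theta^{18}\in R_0[\Delta_Q]$ has valuation at most $c$. Since $R_0$ is faithfully flat over $\OO$ and inflation is injective on $H^1$, Proposition \ref{key} gives $\varpi^c[\gamma]=0$.

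Thus $\varpi^c\gamma$ comes from the local groups $H^0$ at $S$. As a functional it factors through localization at $S$, and so it kills $\Sha^2$. Finally, $H^2(F_0,A\otimes B)/P(Y,X)$ is finitely generated over $\OO$, so its points are separated by functionals with values in the rings $\OO_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
First let $F=F_0=\Q(i)$, and take the full systems of classes. Enlarge $\OO$ so that the composition factors $M^{(i)}$ of $A/\varpi$ and $B/\varpi$ are absolutely irreducible. Fix $m$, and let $s$ bound the lengths of $A_m$ and $B_m$.

For large $N$, let $Q$ be the union of the levels that Proposition \ref{generic} gives for the $M^{(i)}$. By that proposition and \eqref{fitprod}, there are elements
\[
\delta\in\bigcap_i\Fit_Q(M^{(i)}),\qquad\delta_A\in\Fit_Q(A),\qquad\delta_B\in\Fit_Q(B)
\]
whose orders are bounded independently of $N$. Indeed, orders add under multiplication as long as their sum is less than $p^N$. Put
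\[
\eta:=\delta^{s(s+1)}\delta_A\delta_B,\qquad\theta:=\eta\,\iota(\eta).
\]
Then \eqref{hyp} holds by Lemma \ref{span} ii). For $N$ large, $\theta^{18}\notin\varpi R$ by Lemma \ref{order}. Corollary \ref{criterion} with $c=0$ proves the theorem for $\Q(i)$.

Next let $F\supset\Q(i)$. Write $\Ind$ for induction to $\Q(i)$. The natural map $\Ind A\otimes\Ind B\to\Ind(A\otimes B)$ is split surjective. Under Shapiro's lemma it carries norms of cup products over $L$ to norms of cup products over the factors of $F\otimes_{\Q(i)}L$. So this case follows from the first.

For general $F$, restriction to $F(i)$ preserves $\Sha^2$. Its composite with the norm is multiplication by $[F(i):F]$, which is a unit.
\end{proof}

\begin{remark}
The passage to $\Q(i)$ serves only to make $r(M)$ positive for every composition factor. Over $\Q$, a character of the wrong parity has $r(M)=0$.
\end{remark}

\section{Application to non-critical values}

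From now on $F_0=\Q$. We first show that an Euler system of rank one is a system of classes in the sense of Definition \ref{system}.

\begin{lemma}\label{euler}
Let $A$ be a lattice with $r(A)=1$. Let $z_Q\in\HI^1_Q(A)$ be classes such that, for $Q'\supset Q$, the class $z_{Q'}$ maps to a unit multiple of $z_Q$ in $H^1(A_{R_Q})$. Suppose that $z_\emptyset\in H^1(A_{R_0})$ is exactly divisible by $\varpi^\mu$. Then $Y_Q:=\Lambda[\Delta_Q]z_Q$ is a system of classes with $I_Q(Y)=\Fit_Q(A)\,\mathfrak c_Q$, where $\mathfrak c_Q$ is an ideal with augmentation $\varpi^\mu R_0$.
\end{lemma}

\begin{proof}
Regard $z=z_Q$ as a vector in $\ker D\subset R^{\alpha+1}$, and let $\mathfrak c_Q$ be the ideal generated by its coordinates. Minimal complexes are unique up to isomorphism, so $\mathfrak c_Q$ is well defined and $\mathfrak c_{Q'}$ maps onto $\mathfrak c_Q$. At the empty level $\ker D$ is saturated, so $\mathfrak c_\emptyset=\varpi^\mu R_0$.

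Let $d_0,\dots,d_\alpha$ be the signed maximal minors of $D$. Every $y\in\ker D$ satisfies $d_ay_b=d_by_a$. Applying this to $y$ and to $z$, we get
\[
d_az_by_c=z_ad_by_c=z_ad_cy_b=d_az_cy_b .
\]
Hence $d_az_b\cdot y=d_ay_b\cdot z\in Rz$.
\end{proof}

\begin{proposition}\label{overQ}
Let $A$ and $B$ be lattices over $\Q$ with $r(A),r(B)>0$. Suppose that the images of $\OO[G_\Q]$ contain $\varpi^e\End(A)$ and $\varpi^e\End(B)$. Let each of $Y$ and $X$ be either a system as in Lemma \ref{euler} or the full system, and let $\mu_A$ and $\mu_B$ be their invariants, taken to be $0$ for the full system. Then
\[
\varpi^{36(e+\mu_A+\mu_B)}\Sha^2(\Q,A\otimes B)\subset P(Y,X).
\]
\end{proposition}

\begin{proof}
Choose $Q$, $\delta_A$ and $\delta_B$ as in the proof of Theorem \ref{main1}. This is possible because Proposition \ref{generic} does not require $r(M)>0$. Choose $\zeta_A$ and $\zeta_B$ in the respective ideals $\mathfrak c_Q$, with augmentations $\varpi^{\mu_A}$ and $\varpi^{\mu_B}$. For the full system take $\zeta=1$. Put
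\[
\eta:=\varpi^e\zeta_A\zeta_B\delta_A\delta_B,\qquad\theta:=\eta\,\iota(\eta).
\]
Lemma \ref{span} i) gives \eqref{hyp} for every $m$. Let $c=36(e+\mu_A+\mu_B)$. For $N$ large, Lemma \ref{order} gives $\theta^{18}\notin\varpi^{c+1}R$. Now apply Corollary \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $B_0:=\Ind_F^\Q\OO(1)$. Then
\[
\Sha^2(F,T_f(n))=\Sha^2\big(\Q,T_f(n-1)\otimes B_0\big).
\]
After enlarging $\OO$, the lattice $B_0$ contains with finite index a direct sum of lattices $B'$ for which $B'\otimes\Q$ is absolutely irreducible. Under the hypotheses of ii), $B_0$ is equal to such a sum, and each $B'/\varpi$ is absolutely irreducible. So it suffices to treat $T_f(n-1)\otimes B'$ for one such $B'$.

Let $\omega$ be the Teichm\"uller character. It is odd, so we can choose $\psi\in\{1,\omega\}$ such that $B:=B'\otimes\psi^{-1}$ has $r(B)>0$. Put $A:=T_f(n-1)\otimes\psi$. Then $r(A)=1$, and $A\otimes\Q$ is absolutely irreducible by \cite{Ri}. Hence there is an $e$ as in Proposition \ref{overQ}. In case ii) we may take $e=0$, because an odd irreducible two-dimensional representation over $\FF$ is absolutely irreducible.

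For a level $Q$, let $M$ be the product of its primes. Let $z_Q\in\HI^1_Q(A)$ be the norm of the twist of $\mathbf z_M$ by $\psi$. The Euler factors of Theorem \ref{kato} are units in $R_Q$. Indeed, their images in $\KK$ are values of non-zero polynomials over $\FF$ at elements $(1+t)^a$ with $a\neq0$, and these elements are transcendental over $\FF$. So Lemma \ref{euler} applies, with $\mu\le\mu(f)$. We take this system for $Y$ and the full system for $X$. Proposition \ref{overQ} gives
\[
\varpi^{36(e+\mu(f))}\Sha^2(\Q,A\otimes B)\subset P(Y,X).
\]

It remains to see that $P(Y,X)$ maps into $Z(F,f,n)$. Let $L=L_{Q,j}$ and $L'=L(\mu_p)$. For a generator of $P(Y,X)$ we have
\[
(p-1)\Nm_{L/\Q}(y_j\cup x_j)=\Nm_{L'/\Q}\big(y_j|_{L'}\cup x_j|_{L'}\big).
\]
The class $y_j|_{L'}$ is an $\OO$-linear combination of norms to $L'$ of conjugates of Beilinson--Kato classes. By Shapiro's lemma and Kummer theory, the image of $x_j|_{L'}$ in $H^1(L',B_0)$ is an $\OO$-linear combination of $S$-units of $F\otimes L'$. The projection formula now expresses the right side as a combination of the symbols \eqref{symbols}. This proves both parts.
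\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{selmer} and Theorem \ref{main2} i), the module $Z(F,f,n)$ has finite index in $H^2(F,T_f(n))$. The formula follows from the last statement of Lemma \ref{selmer}.
\end{proof}

Proposition \ref{overQ} also allows Kato's system on both sides, in which case no units are needed.

\begin{corollary}
Let $f$ and $g$ be newforms of weights at least two, and let $a,b\in\Z$. Consider the classes $\Nm_{L/\Q}(z\cup z')$, where $L/\Q$ is abelian and $z$, $z'$ are norms to $L$ of conjugates of Beilinson--Kato classes for $T_f(a)$ and $T_g(b)$. They generate a module which contains a submodule of finite index of $\Sha^2(\Q,T_f\otimes T_g(a+b))$. It contains the whole group if both residual representations are irreducible and $\mu(f)=\mu(g)=0$.
\end{corollary}

\begin{remark}
For $n>k$, Kato's classes in twist $n-1$ come from the cup products of Eisenstein symbols whose regulators give the non-critical values of $L_f$ and its Dirichlet twists \cite{DS,Ge}. The symbols \eqref{symbols} then come from motivic cohomology, in a degree which corresponds to $\mathrm{Ext}^2$ of mixed motives over $F$. Beilinson's conjectures predict that this group vanishes rationally. By Theorem \ref{main3}, the Bloch--Kato rank formula for $f$ over all number fields needs that prediction only for products of a Beilinson element with a unit.
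\end{remark}

\end{document}
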